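\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=1.08in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
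\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ft}{\mathsf t}

\title{Sharp Asymptotics of a Class of Hermitian Yang--Mills Metrics:\\
Optimal Exponents and Gradient Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fu and Zhang proved that, on certain rank two bundles over a product of two elliptic curves, the Hermitian Yang--Mills metrics in the large K\"ahler limit are exponentially close to Fu's approximate metrics. We find the optimal exponent, which is the same in every $C^k$-norm, and the leading term of the error.

This follows from an analysis of the exact metric in every rank and for every reduced irreducible spectral curve. We expand the metric over homology classes $a$ of paths on the spectral curve. The coefficient of $a$ is at most $e^{-(\tau(a)-o(1))/\epsilon}$, where $\tau(a)$ is the least mass of a tree joining $a$ to the ramification points. Under a nondegeneracy condition, it equals
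\[
\frac{\mu(a)}{\pi}K_0\bigl(\tau(a)/\epsilon\bigr)
\]
up to exponentially smaller terms, where $\mu(a)$ is a signed count of holomorphic trees. For smooth, simply ramified spectral curves, the rate of convergence to the singular limit equals the distance to the branch locus below an explicit threshold. Above the threshold this can fail.
\end{abstract}

\section{Introduction}

The theorems of Yau \cite{Yau}, Donaldson \cite{Don} and Uhlenbeck--Yau \cite{UY} provide canonical metrics on Calabi--Yau manifolds and on stable bundles without describing them. More can be said near a degeneration. Gross and Wilson \cite{GW} approximated collapsing Ricci-flat metrics on elliptic K3 surfaces with an exponentially small error. Fukaya \cite{Fuk} proposed that exponentially small corrections in such limits are organized by gradient trees in the base.

Fu \cite{Fu} studied the approximation problem for Hermitian Yang--Mills (HYM) metrics on a product $X=B\times T$ of elliptic curves, with flat coordinates $z,w$ and K\"ahler forms
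\[
\omega_\epsilon=\frac i2\bigl(\epsilon^{-1}dz\wedge d\bar z+\epsilon\,dw\wedge d\bar w\bigr).
\]
His bundle comes from a double spectral cover and has an explicit HYM metric that is singular over the branch points. Over a disc $r<2r_0$ around each branch point, he glued in a smooth radial solution, using a cutoff $\rho$ that passes from $1$ to $0$ in $r_0\le r\le 4r_0/3$. Let $H_{0,\epsilon}$ be the resulting metric and $H_{1,\epsilon}$ the exact HYM metric, normalized so that $H_\epsilon=H_{0,\epsilon}^{-1}H_{1,\epsilon}$ has determinant one. After Fu \cite{Fu2} had shown that the mean curvature of $H_{0,\epsilon}$ is exponentially small, Fu and Zhang \cite[Theorem~1.1]{FZ} proved that
\[
\|H_\epsilon-\Id\|_{C^k}\le C_ke^{-c_k/\epsilon}
\]
for some $c_k>0$. Our first result is the sharp form of this estimate. Put
\[
\kappa(r)=\frac{8\pi}{3}r^{3/2},\qquad r_*=\inf\{r:\rho\ne1\},
\]
and let $K_0(x)\sim\sqrt{\pi/2x}\,e^{-x}$ be the modified Bessel function. The radial coordinate is normalized in \eqref{eq:coord}.

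\begin{theorem}\label{thm:sharp}
In the setting of \cite{FZ}, for every $k\ge0$,
\[
\|H_\epsilon-\Id\|_{C^k}\le C_ke^{-\kappa(r_*)/\epsilon},\qquad
\lim_{\epsilon\to0}\epsilon\log\|H_\epsilon-\Id\|_{C^k}=-\kappa(r_*).
\]
More precisely, for every $c<\kappa(2r_0)$,
\begin{equation}\label{eq:FZlead}
\log H_\epsilon=\frac{1-\rho}{\pi}K_0\Bigl(\frac{\kappa(r)}\epsilon\Bigr)
\begin{pmatrix}-1&0\\0&1\end{pmatrix}+O_{C^k}(e^{-c/\epsilon})
\end{equation}
over the discs $r<2r_0$, and $\log H_\epsilon=O_{C^k}(e^{-c/\epsilon})$ elsewhere.
\end{theorem}

This exponent reflects the choice of cutoff. The intrinsic question is how fast the exact metric approaches the singular one at a given point. We study it in every rank.

Let $Y$ be a compact connected Riemann surface of genus $g$. Let $(\varphi,q):Y\to B\times T^*$ be holomorphic and generically injective, with $\deg\varphi=n\ge1$. Every line bundle of degree $g-1$ on $Y$ has the form $K_Y^{1/2}\otimes\chi$, where $\chi$ is a unitary character of $H_1(Y,\mathbb Z)$. Tensoring with the Poincar\'e bundle $\mathcal P$ and pushing forward, as in \cite{FMW}, gives a bundle $V_\chi\to X$ of rank $n$ and degree zero.

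Let $S\subset B$ be the finite set over which the image of $Y$ has fewer than $n$ points, and put $B^\circ=B\setminus S$. Locally over $B^\circ$, the bundle $V_\chi$ is a sum of $n$ line bundles. Making them orthogonal and giving $\sqrt{dz}$ unit length defines the singular HYM metric $h_\infty$.

A \emph{class} over $z\in B$ is a homology class $a$ of paths in $Y$ with both ends in $\varphi^{-1}(z)$. It is \emph{trivial} if it contains a constant path. Classes can be composed and can be moved with $z$. They form a space $\cR\to B$, and we write $\cR^\circ$ for the part over $B^\circ$. Put
\[
m(a)=2\pi\int_adq.
\]
The \emph{mass} of a path in $\cR$ is $\int|m|\,|dz|$.

A \emph{tree} is a finite rooted binary tree whose edges are paths in $\cR$, possibly constant, directed toward the root. Its leaves are trivial classes, and its other points are nontrivial. At each junction, two edges end at classes $a',a''$ and the third starts at $a'a''$. The leaves necessarily lie at ramification points of $\varphi$. Define
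\[
\tau(a)=\inf\{\text{total mass of a tree with root }a\}\in[0,\infty],
\]
with $\tau=0$ on trivial classes. A tree is \emph{minimal} if it attains this infimum. It is \emph{holomorphic} if $m\,dz$ has the same constant argument along all its edges.

Let $P_{\chi,w}(a)$ be parallel transport along $a$ in the flat bundle $\chi\otimes q^*\mathcal P|_{T^*\times\{w\}}$. After choosing the signs of $\sqrt{dz}$ at the points over $z\in B^\circ$, it becomes an endomorphism of the fiber of $V_\chi$ at $(z,w)$.

\begin{theorem}\label{thm:trees}
For all small $\epsilon$, every $V_\chi$ has a unique HYM metric $H_{1,\epsilon}$ with the same determinant as $h_\infty$. Over $B^\circ$,
\begin{equation}\label{eq:expansion}
u:=\log(h_\infty^{-1}H_{1,\epsilon})=i\sum_{a\in\cR_z}f_a\,P_{\chi,w}(a),
\end{equation}
where the $f_a$ are real, are independent of $\chi$ and $w$, and vanish for trivial $a$. Given a compact $B_0\subset B^\circ$, $0<\theta<1$ and $k\ge0$, there is $c>0$ such that, for small $\epsilon$,
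\begin{equation}\label{eq:treebound}
\sup_{z\in B_0}\sum_{a\in\cR_z}e^{\theta\tau(a)/\epsilon}\,|\nabla^kf_a|\le e^{-c/\epsilon}.
\end{equation}
\end{theorem}

The next result decides when the exponent $\tau(a)$ is attained. It concerns \emph{regular} classes, which have finitely many minimal trees, all in general position (Definition~\ref{def:regular}).

\begin{theorem}\label{thm:leading}
If $a$ is regular, then for some $c>0$,
\[
f_a=\frac{\mu(a)}\pi K_0\Bigl(\frac{\tau(a)}\epsilon\Bigr)+O\bigl(e^{-(\tau(a)+c)/\epsilon}\bigr).
\]
Here $\mu(a)\in\mathbb Z$ counts the holomorphic minimal trees with root $a$, with the signs defined in \eqref{eq:leaf} and \eqref{eq:sign}. Minimal trees that are not holomorphic contribute nothing.
\end{theorem}

Suppose now that $Y$ is embedded and that all ramification points have index two. Let $\delta(a)$ be the infimum of the masses of one-edge trees with root $a$, and put
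\begin{align*}
d(z)&=\inf\{\delta(a):a\in\cR_z,\ m(a)\ne0\},\\
\ell&=\inf\{\delta(a')+\delta(a''):a',\ a''\text{ and }a'a''\text{ are nontrivial}\}.
\end{align*}
Thus $d$ is the natural distance to the branch locus, and $\ell$ is the least mass needed to form a junction.

A \emph{saddle connection} is a geodesic edge between two ramification points, with $m=0$ at both ends and with interior over $B^\circ$. Each interior point cuts it into two edges, ending at classes $a',a''$ whose product is a loop with $m=0$. We say that (S) holds if the pairs attaining $\ell$ are exactly those obtained from one saddle connection, up to exchange and inversion.

\begin{theorem}\label{thm:rate}
Let $Y$ be as above, let $U\Subset B^\circ$ be open and nonempty, and put $d(U)=\inf_Ud$. Let $k\ge0$.
\begin{enumerate}
\item[(a)] If $d(U)<\ell$, then $\lim_{\epsilon\to0}\epsilon\log\|u\|_{C^k(U\times T)}=-d(U)$ for every $\chi$.
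\item[(b)] If \textup{(S)} holds, then for every $U$,
\[
\lim_{\epsilon\to0}\epsilon\log\sup_\chi\|u\|_{C^k(U\times T)}=-\min\{d(U),\ell\}.
\]
\end{enumerate}
\end{theorem}

The natural guess that the optimal exponent is always the distance to the branch locus is therefore false: a short saddle connection is felt over the whole base. Example~\ref{ex} shows this in rank two. We do not obtain the exponent at every point for every spectral curve. If $d(U)\ge\ell$ and (S) fails, we have the upper bound of Theorem~\ref{thm:trees}, and we know it is sharp for $\sup_\chi\|u\|$ when a lightest nontrivial class is regular and has $\mu\ne0$.

We now describe the proofs. Comparing with a glued metric in the supremum norm cannot detect anything smaller than the gluing error. We instead treat all $V_\chi$ at once, by solving one equation in the convolution algebra of classes. Since $\tau$ is subadditive, the weight $e^{\tau/\epsilon}$ is compatible with the nonlinear terms. Since $|d\tau|\le|m|$, it is compatible with the linear estimate. The gluing error lies where a regularization of $\tau$ vanishes, so it does not limit the exponent. The leading term is then followed along a minimal tree, using an explicit double integral at each junction.

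Several ideas come from earlier work. The local models are those of Mazzeo--Swoboda--Weiss--Witt \cite{MSWW} and Mochizuki--Szab\'o \cite{MS}, who studied exponential convergence for Hitchin's equations; the use of a symmetric pairing comes from \cite{MS}. For the scalar equation on the rank two Hitchin section, Dumas and Neitzke \cite{DN} proved upper bounds in terms of the flat distance. Our weighted linear estimate follows Agmon \cite{Ag}. The algebra of paths, the holomorphic trees, and Bessel functions with integer coefficients appear in the physical work of Cecotti--Vafa \cite{CV} and Gaiotto--Moore--Neitzke \cite{GMN1,GMN2}, whose integral equations suggested our double integral. Chan--Leung--Ma \cite{CLM} obtained Fukaya's trees from the Maurer--Cartan equation. On collapsing K3 surfaces, Datar--Jacob \cite{DJ} and Datar--Jacob--Zhang \cite{DJZ} proved convergence results for HYM connections.

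Section~2 introduces the algebra and the weights, and Section~3 constructs the approximate metric. Theorem~\ref{thm:trees} is proved in Section~4 and Theorem~\ref{thm:leading} in Section~5. Section~6 proves Theorems~\ref{thm:sharp} and~\ref{thm:rate}. Throughout, $\epsilon$ is small, and constants are independent of $\epsilon$ and $\chi$.

\section{Preliminaries}

We first describe all the bundles $V_\chi$ simultaneously. Write $T^*=\mathbb C/\Gamma^*$, where $\gamma\in\mathbb C$ represents the operator $\bar\partial+\pi i\gamma\,d\bar w$ on $T$. Let $\widetilde Y\to Y$ be the cover with deck group $\Pi=H_1(Y,\mathbb Z)$. Then $q$ lifts to $\tilde q:\widetilde Y\to\mathbb C$, with $\tilde q(\lambda y)=\tilde q(y)+q_\lambda$ and $q_\lambda\in\Gamma^*$. We have
\[
\cR=(\widetilde Y\times_B\widetilde Y)/\Pi,\qquad [y,y'][y',y'']=[y,y''],\qquad
m[y,y']=2\pi\bigl(\tilde q(y)-\tilde q(y')\bigr).
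\]
Call the loops $[\lambda y,y]$ with $q_\lambda=0$ \emph{massless}. For each such $\lambda$ they form a copy of $Y$. Over a compact subset of $B^\circ$, all other classes satisfy $|m|\ge c>0$.

Let $E$ be the direct image on $B$ of the pullback of $K_Y^{1/2}$ to $\widetilde Y$, and let $\Phi$ be multiplication by $2\pi\tilde q$. Sections of $V_\chi$ are the $w$-dependent sections $e$ of $E$ satisfying
\[
e(\lambda y,w)=\chi(\lambda)^{-1}e^{-2\pi i\re(\bar q_\lambda w)}e(y,w).
\]
The holomorphic structure is $\bar\partial+\frac i2\Phi\,d\bar w$.

Over a disc that meets $S$ at most in its center $\xi$, the bundle $E$ splits into summands $E_p$ of finite rank, indexed by the points $p\in\widetilde Y$ over $\xi$. Let $\cA$ be the bundle of $\Pi$-equivariant endomorphisms of $E$. A section $x$ of $\cA$ consists of \emph{blocks} $x_b\in\Hom(E_{p'},E_p)$, indexed by $b=[p,p']\in\cR_\xi$. Over $B^\circ$, in the frames $\sqrt{dz}$, it is a family of scalars, and
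\[
(xx')_a=\sum_{a=a'a''}x_{a'}x'_{a''}.
\]
If its blocks are summable, $x$ acts on $V_\chi$ by an endomorphism $\ev_\chi x$. Over $B^\circ$ this is $\sum_ax_aP_{\chi,w}(a)$, a Fourier series in $\chi$.

Each $E_p$ has the holomorphic symmetric pairing $C(e,e')=\sum_ye(y)e'(y)/dz$. By relative duality it is nondegenerate, also over $\xi$. Write $x^t$ for the transpose, so that $\Phi^t=\Phi$. A metric on $E_p$ is \emph{compatible} if $C$ identifies it with its dual. The metric $h_\infty$ is compatible.

Let $h$ be a $\Pi$-invariant metric on $E$ for which the local summands are orthogonal, with Chern connection $\nabla$. It induces a metric on every $V_\chi$. Put
\[
D_1=\nabla_z,\qquad \bar D_1=\nabla_{\bar z},\qquad
D_2=\frac i{2\epsilon}\Phi^*,\qquad \bar D_2=\frac i{2\epsilon}\Phi.
\]
These act on $\cA$ by commutators. Under $\ev_\chi$ they become $\nabla_z$, $\nabla_{\bar z}$, $\epsilon^{-1}\nabla_w$ and $\epsilon^{-1}\nabla_{\bar w}$. We write $D$ for any one of them, and $D^I$ for a word of length $|I|$ in them. The mean curvature of $h$ is a constant multiple of
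\[
\epsilon\cK,\qquad \cK=\sum_j[D_j,\bar D_j]=[\nabla_z,\nabla_{\bar z}]+\frac1{4\epsilon^2}[\Phi,\Phi^*].
\]
Thus $\cK=0$ is Hitchin's equation for the Higgs field $\Phi\,dz/2\epsilon$. For $s=s^*$, the metric $he^s$ is HYM on every $V_\chi$ exactly when
\begin{equation}\label{eq:N}
\cN(s):=e^{s/2}\Bigl(\cK-\sum_j\bar D_j(e^{-s}D_je^s)\Bigr)e^{-s/2}=0.
\end{equation}
The section $\cN(s)$ is self-adjoint. Where $h=h_\infty$, the operators $\bar D_2$ and $D_2$ multiply $x_a$ by $im(a)/2\epsilon$ and $i\bar m(a)/2\epsilon$.

We next record the properties of $\tau$. Let $\dist$ denote the infimum of the masses of paths between two classes.

\begin{lemma}\label{lem:tau}
We have $\tau(a^{-1})=\tau(a)$ and
\[
\tau(a'a'')\le\tau(a')+\tau(a''),\qquad \tau(a)\le\tau(a')+\dist(a',a).
\]
Let $\beta$ be a closed real one-form on $Y$ vanishing near $\varphi^{-1}(S)$. Then $\nu_\beta(a)=\int_a\beta$ satisfies $|d\nu_\beta|\le C|m|$ and $|\nu_\beta|\le C\tau$. Consequently the sublevel sets of $\tau$ are compact, $|m|\le C(1+\tau)$, and $\tau>0$ on nontrivial classes in $\cR^\circ$.
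\end{lemma}

\begin{proof}
The first three statements follow by inverting, joining and extending trees. If an extension meets a trivial class, discard everything before the last such point.

The differential $d\nu_\beta$ is the difference of the values of $\beta$ at the two ends of $a$. It vanishes on loops and over a neighborhood of $S$. Elsewhere it is bounded and $|m|\ge c$. Since $\nu_\beta$ is additive and vanishes at leaves, $|\nu_\beta|\le C\tau$.

Letting $\beta$ run through a basis of $H^1(Y,\mathbb R)$ gives compactness and the bound for $m$. A nontrivial loop is detected by such a basis. Any other nontrivial class in $\cR^\circ$ is detected by the differential of a bump function at one of its ends.
\end{proof}

Fix disjoint closed discs $U_\xi$ around the points $\xi\in S$. A \emph{weight} is a function $\sigma:\cR\to[0,\infty]$ with the following properties.
\begin{enumerate}
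\item[(W1)] It is subadditive, invariant under inversion, and zero on trivial classes.
\item[(W2)] Over $U_\xi$ it depends only on the block. For some $\theta_0<1$, we have $\sigma(a)\le\sigma(a')+\theta_0\dist(a',a)$.
\item[(W3)] $\sup_z\sum_{a\in\cR_z}(1+\sigma(a))^{-2g-2}<\infty$.
\end{enumerate}

\begin{lemma}\label{lem:weight}
Every choice of discs admits a weight. Given $0<\theta<1$ and a compact $B_0\subset B^\circ$, there are arbitrarily small discs and a weight with $\sigma=\theta\tau$ over $B_0$.
\end{lemma}

\begin{proof}
Represent a basis of $H^1(Y,\mathbb R)$ by forms vanishing over a neighborhood of the discs, and let $\nu:\cR\to\mathbb R^{2g}$ be the vector of their integrals. There are $O((1+t)^{2g})$ classes over $z$ with $|\nu|\le t$. By Lemma~\ref{lem:tau}, a small multiple of $|\nu|$ is a weight.

For the second statement, choose $\gamma>0$ with $\theta(1+\gamma)^2<1$. Let $\psi:B\to B$ be a $(1+\gamma)$-Lipschitz map that is the identity outside small round discs about $S$, moves points radially inward in them, and collapses smaller discs $U_\xi$ to their centers. Radial motion lifts to $\widetilde Y$. Hence $\psi$ lifts to a map of $\cR$ preserving products.

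On a block $b$, the function $m$ is $m(b)$ plus one of finitely many Puiseux series vanishing at $\xi$. The numbers $m(b)$ form a discrete set. If $m(b)=0$, then $m$ vanishes identically or is asymptotic to a multiple of a positive power of $z-\xi$. In all cases $|m\circ\psi|\le(1+\gamma)|m|$, provided the discs are small enough.

Thus $\psi$ multiplies masses by at most $(1+\gamma)^2$, and $\sigma=\theta\,\tau\circ\psi$ satisfies (W1) and (W2). If the forms defining $\nu$ vanish over the larger discs, then $\nu\circ\psi=\nu$. So $\sigma\ge c|\nu|$, which gives (W3).
\end{proof}

\section{The Approximate Metric and Its Mean Curvature}

We choose a compatible solution $h_p$ of $\cK=0$ on each $E_p$ over $S$, invariantly under $\Pi$. If $p$ is unramified, we take $h_p=h_\infty$.

Call a ramification point $p$ \emph{simple} if it has index two and $dq(p)\ne0$. Near its image there is a coordinate $z_p$ with
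\begin{equation}\label{eq:coord}
\Bigl(\tfrac12\bigl(\tilde q(y)-\tilde q(y')\bigr)dz\Bigr)^2=z_p\,dz_p^2,
\end{equation}
where $y,y'$ are the two points near $p$ over $z$. Put $r=|z_p|$. In \cite{Fu,FZ} the coordinate is described by $(w^*)^2=z_p$ and is also treated as a flat coordinate on $B$. When both descriptions hold, so does \eqref{eq:coord}. In general, \eqref{eq:coord} is the normalization that makes the radial equation used there equal to the HYM equation, and we read their construction with it.

In a suitable holomorphic frame of $E_p$, the pairing $C$ is antidiagonal, $h_\infty=\diag(r^{-1/2},r^{1/2})$, and the trace-free part of $\Phi\,dz$ is
$2\pi\bigl(\begin{smallmatrix}0&z_p\\1&0\end{smallmatrix}\bigr)dz_p$. Put $\Sigma=\diag(-1,1)$. The metric $h_\infty e^{\eta\Sigma}$ is compatible, and it solves $\cK=0$ exactly when
\begin{equation}\label{eq:radial}
\Delta_{z_p}\eta=8\pi^2\epsilon^{-2}r\sinh2\eta.
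\end{equation}
For a function of $x=\kappa(r)/\epsilon$, this reads $\eta''+\eta'/x=\frac12\sinh2\eta$. By \cite{MTW} (see also \cite[\S9.4]{GMN1} and \cite[\S3]{MSWW}), there is a positive solution $\eta_\epsilon=\eta(\kappa(r)/\epsilon)$ such that $\frac12\log r+\eta_\epsilon$ is smooth at $z_p=0$ and
\begin{equation}\label{eq:MTW}
\eta(x)=\frac1\pi K_0(x)+O(e^{-3x})\qquad(x\to\infty),
\end{equation}
with all derivatives. We take $h_p=h_\infty e^{\eta_\epsilon\Sigma}$.

At any other ramification point, we use the following result of Mochizuki and Szab\'o \cite[\S\S1.2.1, 1.2.3, 2.3 and 3]{MS}. Consider a Higgs field on a closed disc that is symmetric for a nondegenerate pairing and has distinct eigenvalues off the center. Let $h_\infty$ be the compatible metric with orthogonal eigenlines. Then Hitchin's equation for $t$ times this field has a compatible solution with boundary value $h_\infty$. As $t\to\infty$, this solution converges to $h_\infty$ exponentially in every $C^k$-norm on compact subsets of the punctured open disc. We let $h_p$ be this solution, with $t=1/\epsilon$, on a disc slightly larger than $U_\xi$.

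Take a cutoff $\rho_1$ equal to one near $S$ and supported in the interiors of the $U_\xi$. Define
\[
h=h_\infty\exp\bigl(\rho_1\log(h_\infty^{-1}h_p)\bigr)\quad\text{on }E_p,
\]
and $h=h_\infty$ outside the discs. This metric is smooth and compatible, and $\det h=\det h_\infty$.

\begin{proposition}\label{prop:approx}
The section $\cK$ has only trivial blocks, is supported over the discs, and satisfies $\cK^*=\cK=-\cK^t$. There is $c_0>0$ such that, for every $I$,
\[
|D^I\cK|\le C_Ie^{-c_0/\epsilon},\qquad |D^I\Theta|\le C_I\epsilon^{-N_I},
\]
where $\Theta$ is the commutator of any two of the operators $D$ on $E$. If all ramification points are simple and $\rho_1=1$ for $r\le r_1$, then any $c_0<\kappa(r_1)$ is allowed.
\end{proposition}

\begin{proof}
The symmetries follow from compatibility. Both $h_p$ and $h_\infty$ solve $\cK=0$, so $\cK$ is supported where $d\rho_1\ne0$ or $0<\rho_1<1$. There, $h_\infty^{-1}h_p-\Id$ is exponentially small in every $C^k$-norm. By interpolation, one exponent works for all $k$. At simple points, \eqref{eq:MTW} gives the stated exponent.

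The bound for $\Theta$ is clear away from $S$. Near $S$, Simpson's main estimate \cite[Proposition~2.1]{Mo} applies. It bounds the Higgs field of a solution on a smaller disc by $C(1+M)$, where $M$ bounds the eigenvalues. Thus $|\Phi-2\pi\tilde q(p)|_{h_p}\le C$. After rescaling $z$ by $\epsilon$, we have solutions of Hitchin's equations with bounded Higgs field and bounded curvature. Elliptic regularity in a Coulomb gauge bounds all their covariant derivatives, and we scale back.
\end{proof}

\section{The Global Weighted Estimate and Higher-Order Estimates}

Fix discs, a weight $\sigma$, and a metric $h$ as in Section~3. Put $W=(1+\sigma)^{g+1}e^{\sigma/\epsilon}$ and
\[
|x|_W^2=\sum_bW(b)^2|x_b|_h^2,\qquad
\|x\|_k=\sum_{|I|\le k}\bigl\||D^Ix|_W\bigr\|_{L^2(B)}.
\]
The sum runs over blocks over the discs and over classes elsewhere. Finiteness of the norm requires $x_b=0$ where $W(b)=\infty$. By (W2), multiplication by $W$ commutes with $D_2$ and $\bar D_2$, and for some $\theta_1<1$,
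\begin{equation}\label{eq:dW}
d\log W=0\ \text{ over the discs},\qquad |d\log W|\le\theta_1|m|/\epsilon\ \text{ elsewhere}.
\end{equation}

\begin{lemma}\label{lem:algebra}
We have $\sup_B\sum_be^{\sigma(b)/\epsilon}|x_b|\le C\|x\|_2$. For $k\ge2$, we have $\|xx'\|_k\le C_k\|x\|_k\|x'\|_k$.
\end{lemma}

\begin{proof}
By (W3) and the Cauchy--Schwarz inequality, $\sum_be^{\sigma(b)/\epsilon}|x_b|\le C|x|_W$. By (W1),
\[
W(b'b'')\le C\bigl(W(b')e^{\sigma(b'')/\epsilon}+e^{\sigma(b')/\epsilon}W(b'')\bigr).
\]
Young's convolution inequality therefore gives $|xx'|_W\le C|x|_W|x'|_W$.

By Kato's inequality and \eqref{eq:dW}, $\bigl|d|x|_W\bigr|\le C\sum_D|Dx|_W$. The Sobolev embeddings on $B$ now bound the $L^4$-norm of $|x|_W$ by $C\|x\|_1$, and its supremum by $C\|x\|_2$. The product estimate follows from the Leibniz rule.
\end{proof}

The linearization of $\cN$ at $0$ is
\[
\cL=-\frac12\sum_j(\bar D_jD_j+D_j\bar D_j).
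\]
Its quadratic form is $\cE(x)=\frac12\sum_D\|Dx\|_{L^2}^2$. Where $h=h_\infty$, the integrand is
\[
\frac14\sum_a\bigl(|dx_a|^2+\epsilon^{-2}|m(a)|^2|x_a|^2\bigr).
\]
Let $\cZ\subset L^2(B,\cA)$ be the closed span of the deck transformations $\lambda$ with $q_\lambda=0$. These are central and are annihilated by every $D$. By (W2), $W$ is constant on each of them.

\begin{lemma}\label{lem:poincare}
If $x\perp\cZ$, then $\|x\|_{L^2}^2\le C\cE(x)$.
\end{lemma}

\begin{proof}
Let $B'$ be the complement of the discs. Over $B'$, the coefficients of the massless loops are functions $x_\lambda$ on the connected surface $\varphi^{-1}(B')$. Let $x_0\in\cZ$ have their averages as coefficients. Apply the Poincar\'e inequality to each $x_\lambda$, and use $|m|\ge c$ for all other classes. This gives $\int_{B'}|x-x_0|^2\le C\cE(x)$.

By Kato's inequality, $\int_B\bigl|d|x-x_0|\bigr|^2\le4\cE(x)$. The scalar Poincar\'e inequality on $B$ then gives $\int_B|x-x_0|^2\le C\cE(x)$. Finally, $\|x\|_{L^2}\le\|x-x_0\|_{L^2}$.
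\end{proof}

\begin{proposition}\label{prop:linear}
If $F\perp\cZ$ and $\|F\|_k<\infty$, then $\cL x=F$ has a unique solution $x\perp\cZ$ of finite energy, and
\[
\|x\|_{k+2}\le C_k\epsilon^{-N_k}\|F\|_k.
\]
\end{proposition}

\begin{proof}
Existence and uniqueness follow from Lemma~\ref{lem:poincare}. Under $\ev_\chi$, the operator $\cL$ is a covariant Laplacian on $X$ whose local form does not depend on $\chi$. Elliptic regularity and Plancherel's theorem in $\chi$ show that $D^Ix\in L^2$ for $|I|\le k+2$.

Replace $W$ by $\min(W,M)$. This preserves \eqref{eq:dW} and makes all the integrals below finite. Our estimates will be uniform in $M$, and we let $M\to\infty$ at the end. For every $x'$ of finite energy,
\begin{equation}\label{eq:agmon}
\begin{aligned}
\re\langle\cL x',W^2x'\rangle
&=\cE(Wx')-\frac14\bigl\|(d\log W)Wx'\bigr\|_{L^2}^2\\
&\ge(1-\theta_1^2)\,\cE(Wx')\ge c\sum_D\|Dx'\|_0^2.
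\end{aligned}
\end{equation}
Since $Wx\perp\cZ$, Lemma~\ref{lem:poincare} and \eqref{eq:agmon} give $\|x\|_1\le C\|F\|_0$.

Now apply \eqref{eq:agmon} to $x'=D^Ix$ with $|I|=j+1$ and $0\le j\le k$. We have $\cL x'=D^IF+[\cL,D^I]x$. The commutator is a sum of terms $[D^J\Theta,D^{J'}x]$ with $|J'|\le j+1$. Each $\Theta$ has only trivial blocks, so multiplication by its derivatives preserves weights. In the pairing of $D^IF$ with $W^2x'$, move one derivative off $F$ and use \eqref{eq:dW}. With Proposition~\ref{prop:approx}, we obtain
\[
\|x\|_{j+2}^2\le C\|F\|_j\|x\|_{j+2}+C\epsilon^{-N}\|x\|_{j+1}^2.
\]
Induction on $j$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:solve}
For $k\ge2$ and small $\epsilon$, there is $s$ with $\cN(s)=0$, $s^*=s=-s^t$ and
\[
\|s\|_{k+2}\le C_k\epsilon^{-N_k}e^{-c_0/\epsilon}.
\]
On every $V_\chi$, the metric $he^s$ is the unique HYM metric with determinant $\det h_\infty$.
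\end{proposition}

\begin{proof}
Let $\mathcal S$ be the real space of sections satisfying $s^*=s=-s^t$ and $s\perp\cZ$. Transposition commutes with $D_1,\bar D_1$ and anticommutes with $D_2,\bar D_2$. Hence $\cN(-s^t)=-\cN(s)^t$.

Let $\tr$ be the trace on $\cA$ obtained by summing the traces of the trivial blocks. Then $\int_B\tr\bar D_jx=0$. Also $\tr(\lambda^{-1}\cK)=0$, since $\cK$ is skew and has only trivial blocks. Therefore $\int_B\tr(\lambda^{-1}\cN(s))=0$ whenever $q_\lambda=0$. It follows that $\cN$ preserves $\mathcal S$, and so do $\cL$ and its inverse.

Write $\cN(s)=\cK+\cL s+R(s)$. Since $W=1$ on trivial blocks, $\|\cK\|_k\le Ce^{-c_0/\epsilon}$. By Lemma~\ref{lem:algebra},
\[
\|R(s)-R(s')\|_k\le C\bigl(\|s\|_{k+2}+\|s'\|_{k+2}\bigr)\|s-s'\|_{k+2}
\]
on the unit ball. By Proposition~\ref{prop:linear}, the map $s\mapsto-\cL^{-1}(\cK+R(s))$ is a contraction on a ball in $\mathcal S$ of radius $C\epsilon^{-N_k}e^{-c_0/\epsilon}$. Its fixed point solves \eqref{eq:N}. By Lemma~\ref{lem:algebra}, $\ev_\chi s$ is of class $C^k$, so $he^s$ is a HYM metric.

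The trace of $\ev_\chi s$ is harmonic on $X$. Its average vanishes because $s\perp\cZ$. So $\det(he^s)=\det h_\infty$.

A holomorphic endomorphism of $V_\chi$ is diagonal on the fibers over $B^\circ$. Its eigenvalues define a bounded holomorphic function on $\varphi^{-1}(B^\circ)$, which is constant. Thus $V_\chi$ is simple, and its HYM metric is unique up to scale.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Given $B_0$ and $\theta$, take the discs and the weight from the second part of Lemma~\ref{lem:weight}, with the discs disjoint from $B_0$. Near $B_0$ we have $h=h_\infty$, so $u=\ev_\chi s$. The identities $s^*=s=-s^t$ say that $\bar s_a=s_{a^{-1}}=-s_a$. Hence $s_a=if_a$ with $f_a$ real, and $f_a=0$ for trivial $a$. The $f_a$ are Fourier coefficients of $u$ in $\chi$, so they do not depend on the choices made. Proposition~\ref{prop:solve} and Lemma~\ref{lem:algebra} give \eqref{eq:treebound}.
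\end{proof}

\section{The Leading Term}

From now on we regard $u=if$ as a section of $\cA$ over $B^\circ$, and the operators $D$ are those of $h_\infty$. An error term \emph{near} a point is meant in any fixed $C^k$-norm, on a neighborhood independent of $\epsilon$, and for some $c>0$.

A factorization $b=b_1\cdots b_j$ into nontrivial classes is \emph{optimal} if $\sum\tau(b_i)=\tau(b)$. In $\cR^\circ$, all consecutive partial products in an optimal factorization are nontrivial, by Lemma~\ref{lem:tau}.

\begin{definition}\label{def:regular}
A tree is \emph{regular} if its leaves are simple ramification points, its edges have positive mass and lie in $\cR^\circ\cap\{m\ne0\}$ apart from the leaves, and $m(a')/m(a'')\notin\mathbb R$ at every junction. A class $a$ is \emph{regular} if:
\begin{enumerate}
\item[(R1)] it has finitely many minimal trees up to reparametrization, at least one, and all are regular;
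\item[(R2)] if $b$ lies on one of them, then every factor of an optimal factorization of $b$ has a minimal tree, and so does every nontrivial $b'$ with $\tau(b)=\tau(b')+\dist(b',b)$.
\end{enumerate}
\end{definition}

Condition (R2) only asks that certain infima be attained. The two classes entering a junction of a minimal tree of a regular class are again regular, because their minimal trees can be grafted into that tree. The edges of such trees are straight for the flat metric $|m|\,|dz|$.

\begin{lemma}\label{lem:products}
Let $b\in\cR^\circ$ be nontrivial with $\tau(b)<\infty$. Consider a convergent power series in $u$ and finitely many $D^Iu$. Near $b$, its coefficient equals the sum of the terms coming from optimal factorizations of $b$, up to $O(e^{-(\tau(b)+c)/\epsilon})$.
\end{lemma}

\begin{proof}
The section $u$ has no trivial coefficients. By \eqref{eq:treebound}, the terms with $\sum\tau(b_i)\ge\tau(b)+1$ contribute $O(e^{-\theta(\tau(b)+1)/\epsilon})$ in total. By Lemma~\ref{lem:tau}, only finitely many other terms occur near $b$. Apply \eqref{eq:treebound} to each of them, with $\theta$ close to $1$.
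\end{proof}

Put $G=e^u-\Id$. The HYM equation becomes
\begin{equation}\label{eq:G}
\sum_j\bar D_jD_jG=\sum_j\bar D_jG\,(\Id+G)^{-1}D_jG.
\end{equation}
Where $m\ne0$, use a local coordinate $Z$ on $\cR$ with $dZ=m\,dz$, and put $\square=\Delta_Z-\epsilon^{-2}$. Then \eqref{eq:G} reads
\begin{equation}\label{eq:box}
\square G_b=\sum_{b=a'a''}Q(G_{a'},G_{a''})+(\text{terms of degree at least three}),
\end{equation}
where, with $m'=m(a')$, $m''=m(a'')$ and $m=m'+m''$,
\[
Q(F',F'')=|m|^{-2}\bigl(4\,\partial_{\bar z}F'\,\partial_zF''-\epsilon^{-2}m'\bar m''F'F''\bigr).
\]

For a regular tree $\ft$, let $Z_\ft$ be the local primitive of $m\,dz$ along its last edge whose value at the root is $\int_\ft m\,dz$. If $\ft$ is holomorphic, then $|Z_\ft|$ at the root is its mass. Moreover, every class near the root is the root of a holomorphic tree of mass $|Z_\ft|$. To see this, vary the common argument of $m\,dz$. The junctions persist because the incoming edges cross transversally.

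On an edge issuing from a simple ramification point, $|Z_\ft|=\kappa(r)$ near the leaf. Proposition~\ref{prop:solve}, for one fixed choice of discs, gives $\Id+G=e^{\eta_\epsilon\Sigma}e^s$ there. In the frame $\sqrt{dz}$, the matrix $\Sigma$ is off-diagonal with entries $\pm i$. By \eqref{eq:MTW}, near each point $b$ of the edge that is close enough to the leaf,
\begin{equation}\label{eq:leaf}
G=\frac{i\sgn\ft}\pi K_0(|Z_\ft|/\epsilon)+O\bigl(e^{-(|Z_\ft(b)|+c)/\epsilon}\bigr),\qquad \sgn\ft=\pm1.
\end{equation}
This defines the sign of a one-edge tree; the frames $\sqrt{dz}$ are continued along edges. If the last junction of $\ft$ joins the trees $\ft'$ and $\ft''$, we put
\begin{equation}\label{eq:sign}
\sgn\ft=-\varsigma\,\sgn\ft'\,\sgn\ft'',\qquad \varsigma=\operatorname{sign}\im(m'\bar m'').
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:leading}]
We prove that, near a regular class $a$,
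\begin{equation}\label{eq:claim}
G=\frac i\pi\sum_\ft\sgn\ft\;K_0(|Z_\ft|/\epsilon)+O\bigl(e^{-(\tau(a)+c)/\epsilon}\bigr),
\end{equation}
summed over the holomorphic minimal trees of $a$. This suffices. Indeed, by (R2), an optimal factorization of $a$ with at least two factors would produce a minimal tree with a constant edge. So Lemma~\ref{lem:products} allows us to replace $G$ by $if$. We argue by induction on the largest number of leaves of a minimal tree.

\smallskip
\emph{Step 1. Localization.}
Develop the last edges of the minimal trees into the $Z$-plane, with $Z(a)=0$. They become segments ending at $0$. Shorten slightly those that start at leaves, so that \eqref{eq:leaf} holds on the removed parts and no junction is removed. A thin star-shaped neighborhood $\Omega$ of the shortened segments maps into $\cR^\circ\cap\{m\ne0\}$. On $\Omega$ we have $\tau\ge\tau(a)-|Z|$. By (R2), equality holds only on the last edges.

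Call a family of functions \emph{negligible at} $y\in\Omega$ if it is $O(e^{-(\tau(a)-|Z(y)|+c)/\epsilon})$ near $y$. This property is preserved by differentiation and by multiplication by cutoffs and powers of $\epsilon$. The fundamental solution of $-\square$ is $K_0(|Z|/\epsilon)/2\pi$. Therefore:
\begin{quote}
$(*)$ If $F$ is supported in a fixed compact subset of $\Omega$ and $\square F$ is negligible everywhere, then $F$ is negligible at $0$.
\end{quote}

By \eqref{eq:treebound}, $G$ is negligible off the last edges. At a point of a last edge, an optimal factorization with two factors gives minimal trees whose last junction is that point. One with three or more factors would give a minimal tree with a constant edge. Hence, by Lemma~\ref{lem:products} and \eqref{eq:box}, $\square G$ is negligible except at the last junctions. At such a junction $y_0$, the induction hypothesis shows that $\square G$ is, up to a negligible term, the sum of
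\begin{equation}\label{eq:source}
Q_\ft=-\frac{\sgn\ft'\sgn\ft''}{\pi^2}\,Q\bigl(K_0(|Z'|/\epsilon),K_0(|Z''|/\epsilon)\bigr).
\end{equation}
The sum is over the minimal trees $\ft$ whose last junction is $y_0$ and whose subtrees $\ft',\ft''$ are holomorphic. Here $Z'=Z_{\ft'}$ and $Z''=Z_{\ft''}$.

\smallskip
\emph{Step 2. An explicit solution at a junction.}
Fix such a tree $\ft$. For $y$ near $y_0$, the quantity $|Z'|+|Z''|+|Z|$ is the mass of a tree with root $a$ and last junction $y$. There are only finitely many minimal trees, so
\begin{equation}\label{eq:strict}
|Z'|+|Z''|+|Z|>\tau(a)\qquad\text{for }y\ne y_0\text{ near }y_0,
\end{equation}
with equality at $y_0$. Suppose that $Z'$ and $Z''$ have the same argument at $y_0$. Then the vanishing of the gradient at $y_0$ shows that $m\,dz$ has this argument on the last edge too. Thus $\ft$ is holomorphic exactly when $\arg Z'=\arg Z''$ at $y_0$.

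Put $e(Z,\zeta)=\exp\bigl(-(Z/\zeta+\zeta\bar Z)/2\epsilon\bigr)$. Along any ray making an acute angle with $Z$,
\[
\int e(Z,\zeta)\frac{d\zeta}\zeta=2K_0(|Z|/\epsilon).
\]
Write $e'=e(Z',\zeta')$ and $e''=e(Z'',\zeta'')$. Direct differentiation gives
\[
Q(e',e'')=\frac{\bar m'm''\zeta'/\zeta''-m'\bar m''}{\epsilon^2|m|^2}\,e'e'',\qquad
\square(e'e'')=\frac{\zeta'-\zeta''}{\zeta'}\,Q(e',e'').
\]
Take two distinct fixed rays, close to those through $Z'(y_0)$ and $Z''(y_0)$. Then
\begin{equation}\label{eq:v}
v=-\frac{\sgn\ft'\sgn\ft''}{4\pi^2}\iint\frac{\zeta'}{\zeta'-\zeta''}\,e'e''\,\frac{d\zeta'}{\zeta'}\frac{d\zeta''}{\zeta''}
\end{equation}
is smooth near $y_0$ and solves $\square v=Q_\ft$. By Cauchy's theorem, we may rotate the rays as long as they do not cross. If they can be brought arbitrarily close to the rays through $Z'(y)$ and $Z''(y)$, then \eqref{eq:strict} shows that $v$ is negligible at $y\ne y_0$. This applies to every $y\ne y_0$ near $y_0$ when $\ft$ is not holomorphic.

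Suppose that $\ft$ is holomorphic. Let $v_+$ and $v_-$ denote \eqref{eq:v} with the $\zeta'$-ray counterclockwise and clockwise, respectively, from the $\zeta''$-ray. For $y\ne y_0$, the function $v_\pm$ is negligible at $y$ if $\pm\arg(Z'/Z'')\ge0$ there. The residue at $\zeta'=\zeta''$ gives
\[
v_--v_+=-\frac{i\sgn\ft'\sgn\ft''}{\pi}K_0(|Z_\ft|/\epsilon),\qquad Z_\ft=Z'+Z''.
\]
The right side is negligible off the line containing the last edge. Along this line, directed toward the root, the derivative of $\arg(Z'/Z'')$ at $y_0$ is
\[
\frac{\im(m'\bar m'')}{|m|^2}\Bigl(\frac1{|Z'|}+\frac1{|Z''|}\Bigr),
\]
which has sign $\varsigma$. Choose $v=v_{-\varsigma}$. At points $y\ne y_0$ off the last edge, $v$ is then negligible. At points $y\ne y_0$ on the last edge, $v$ differs by a negligible term from
\[
k_\ft:=\frac{i\sgn\ft}\pi K_0(|Z_\ft|/\epsilon),
\]
with the sign \eqref{eq:sign}.

\smallskip
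\emph{Step 3. Patching.}
For each tree in \eqref{eq:source}, construct a function $v_\ft$ by a partition of unity. Use $v$ near $y_0$. Along the rest of the last edge, use $k_\ft$ if $\ft$ is holomorphic and $0$ otherwise. Use $0$ elsewhere. These choices differ by negligible terms on overlaps. So $\square v_\ft=Q_\ft$ near $y_0$, and $\square v_\ft$ is negligible at all other points.

Let $\rho_\Omega\in C_c^\infty(\Omega)$ equal one near the shortened segments and near the supports of these $v_\ft$. For each minimal tree with one edge, put $v_\ft=\rho_\Omega k_\ft$, with $k_\ft$ given by the same formula. This function is negligible off its own edge. Set
\[
F=\rho_\Omega G-\sum_\ft v_\ft.
\]
Near the shortened segments, $\square F$ is negligible by Steps 1 and 2. On the removed parts of the edges, $F$ is negligible by \eqref{eq:leaf}. At all remaining points, each term is negligible. Now $(*)$ gives \eqref{eq:claim}.
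\end{proof}

\section{The Optimal Exponents}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The line bundle used in \cite{FZ} has degree $g-1$, so their bundle is one of the $V_\chi$. Their singular metric is $h_\infty$, up to a constant. Their local model is $h_\infty e^{\eta^{\rm D}\Sigma}$, where $\eta^{\rm D}$ solves \eqref{eq:radial}, vanishes at $r=2r_0$, and makes $\frac12\log r+\eta^{\rm D}$ smooth. Their gluing and conformal normalization give
\[
H_{0,\epsilon}=h_\infty e^{\eta_0\Sigma},\qquad
\eta_0=\frac12\log\frac{1+\rho(e^{\eta^{\rm D}}-1)}{1+\rho(e^{-\eta^{\rm D}}-1)}.
\]
Their $C^k$-norms use unitary frames for $H_{0,\epsilon}$. Passing between these and covariant norms costs only powers of $\epsilon$, which will not matter.

The difference $\eta_\epsilon-\eta^{\rm D}$ is smooth on the disc. It satisfies a linear equation $\Delta\phi=b\phi$ with $b\ge0$. By the maximum principle,
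\[
0\le\eta_\epsilon-\eta^{\rm D}\le\eta(\kappa(2r_0)/\epsilon).
\]
By scaling, the derivatives of $\frac12\log r+\eta_\epsilon$ are bounded by powers of $\epsilon^{-1}$. Interior estimates therefore give $\eta_\epsilon-\eta^{\rm D}=O_{C^k}(\epsilon^{-N}e^{-\kappa(2r_0)/\epsilon})$ on $r\le3r_0/2$.

For $r\le r_0$ we have $\eta_0=\eta^{\rm D}$. For $r\ge r_0$ we have $\eta_0=\rho\eta^{\rm D}+O((\eta^{\rm D})^3)$, since $\eta_0$ is odd in $\eta^{\rm D}$. As $3\kappa(r_0)>\kappa(2r_0)$, formula \eqref{eq:MTW} yields
\begin{equation}\label{eq:diff}
\eta_\epsilon-\eta_0=\frac{1-\rho}\pi K_0(\kappa(r)/\epsilon)+O_{C^k}(e^{-c/\epsilon})
\end{equation}
for every $c<\kappa(2r_0)$.

Given such a $c$, choose $r_1\in(4r_0/3,2r_0)$ with $\kappa(r_1)>c$. Construct $h$ with $\rho_1=1$ for $r\le r_1$, and use a weight from the first part of Lemma~\ref{lem:weight}. Propositions~\ref{prop:approx} and~\ref{prop:solve} give
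\[
H_\epsilon=e^{(\rho_1\eta_\epsilon-\eta_0)\Sigma}e^s,\qquad \|s\|_{C^k}=O(e^{-c/\epsilon}).
\]
Also $(1-\rho_1)\eta_\epsilon=O_{C^k}(e^{-c/\epsilon})$. Together with \eqref{eq:diff}, this proves \eqref{eq:FZlead} and the estimate outside the discs.

Now take $c>\kappa(r_*)$. The function $1-\rho$ vanishes for $r\le r_*$, and hence to infinite order at $r_*$. So the main term of \eqref{eq:FZlead} is $O_{C^k}(\epsilon^Ne^{-\kappa(r_*)/\epsilon})$ for every $N$. This gives the upper bound. There are radii arbitrarily close to $r_*$ at which $\rho\ne1$. Evaluating \eqref{eq:FZlead} at these radii gives the lower bound, already for $k=0$.
\end{proof}

For the rest of the paper, $Y$ is embedded and all ramification points have index two. They are then simple, and $m$ vanishes only on massless loops.

\begin{lemma}\label{lem:light}
Every nontrivial loop has $\tau\ge\ell$. If $a$ is nontrivial and $\tau(a)<\ell$, then $a$ has a minimal tree, and every minimal tree of $a$ is a single straight edge. In particular $\tau(a)=\delta(a)$.
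\end{lemma}

\begin{proof}
A tree with a junction has a junction fed by two leaf edges, so its mass is at least $\ell$.

Let $b$ be a nontrivial class with an end at a ramification point $p$. Move $b$ slightly, and compose it with a short path through $p$ joining the two nearby sheets. Both factors and their product are nontrivial. The value of $\delta$ on the short path tends to zero, so $\delta(b)\ge\ell$.

An edge can reach a nontrivial loop only by passing through such a class $b$. This proves the first statement. It also shows that the nontrivial classes with $\tau<\ell$ form a smooth flat surface, on which $\tau=\delta$. By the compactness in Lemma~\ref{lem:tau}, shortest edges exist, and they are straight.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
By Lemma~\ref{lem:light}, every nontrivial class over $z\in B^\circ$ has $\tau\ge\min\{d(z),\ell\}$. Derivatives in $w$ produce factors of $m$, and $|m|\le C(1+\tau)$. So Theorem~\ref{thm:trees} gives
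\[
\limsup_{\epsilon\to0}\epsilon\log\sup_\chi\|u\|_{C^k(U\times T)}\le-\min\{d(U),\ell\}.
\]
It remains to prove the lower bounds for $k=0$.

\smallskip
(a) Choose $z_0\in U$ with $d(z_0)<\ell$ and $d(z_0)$ as close to $d(U)$ as we wish. Only countably many straight edges issuing from ramification points pass over $S$ again. We may therefore assume that the edges realizing $d(z_0)$ do not.

Let $a$ be a class on one of these edges, shortly before its end and over $U$. Consider any edge of mass at most $\delta(a)$ whose root has the same ends in $Y$ and the same value of $m$ as $a$. Continuing it to $z_0$ along the remaining piece gives an edge realizing $d(z_0)$, which must be straight. Tracing backward until $m=0$, we see that the two edges coincide.

By Lemma~\ref{lem:light}, $a$ is therefore regular with $\mu(a)=\pm1$. Every other class with the same ends and the same $m$ has larger $\tau$. These classes together make up one Fourier coefficient in $w$ of one matrix entry of $u$. By Theorems~\ref{thm:trees} and~\ref{thm:leading}, this coefficient has modulus
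\[
(1+o(1))\,\pi^{-1}K_0(\delta(a)/\epsilon)
\]
for every $\chi$. Since $\delta(a)<d(z_0)$, part (a) follows.

\smallskip
(b) Let $a'(t)$ and $a''(t)$, $0<t<\ell$, be the pairs along the saddle connection, with $\delta(a')=t$ and $\delta(a'')=\ell-t$. Their product is a massless loop $\lambda\ne0$, represented by the two lifts of the saddle connection to $Y$. By Lemma~\ref{lem:light}, $\tau(\lambda)=\ell$. The coefficient $f_\lambda$ is a real function on $Y^\circ=\varphi^{-1}(B^\circ)$. It is a Fourier coefficient of $u$ in $\chi$. So it suffices to prove that
\begin{equation}\label{eq:goal}
\sup_O|f_\lambda|\ge e^{-(\ell+o(1))/\epsilon}
\end{equation}
for each small open disc $O\Subset Y^\circ$ whose closure misses this loop.

The operator $\bar D_2$ annihilates the coefficient of $\lambda$. The HYM equation therefore says that
\[
\alpha=(e^{-u}\partial_ze^u)_\lambda\,dz
\]
is a holomorphic one-form on $Y^\circ$. We compute one of its periods from the expansion
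\[
e^{-u}\partial e^u=i\,\partial f+\tfrac12[f,\partial f]+\cdots.
\]

An optimal factorization of $\lambda$ cannot have three or more factors, because the first two would contradict the definition of $\ell$. By (S), those with two factors are $a'a''$ on one lift of the saddle connection and $a''a'$ on the other. Each of $a'(t)$ and $a''(t)$ has only one minimal edge, since a second one would extend to a minimal edge with a corner. So they are regular. By \eqref{eq:claim}, their coefficients are, to leading order,
\[
f'=\pm\pi^{-1}K_0(|Z'|/\epsilon),\qquad f''=\pm\pi^{-1}K_0(|Z''|/\epsilon),
\]
where $Z'+Z''$ is a constant of modulus $\ell$.

By Lemma~\ref{lem:products}, the following holds locally, up to $O(e^{-(\ell+c)/\epsilon})$. Off the loop, $\alpha=i\,\partial f_\lambda$. Near the loop,
\[
\im\alpha=\tfrac12df_\lambda\pm\tfrac14*(f'df''-f''df'),
\]
with opposite signs on the two lifts.

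Take a short arc crossing the saddle connection. In the $Z'$-plane, close it up to a curve that encloses $Z'=0$ but not $Z''=0$, and that meets the segment between these points only once. On the added part, $|Z'|+|Z''|>\ell$. By Green's formula, the integral of $*(f'df''-f''df')$ over the arc is therefore $\pm\frac2\pi K_0(\ell/\epsilon)+O(e^{-(\ell+c)/\epsilon})$.

Choose a closed curve $\Gamma\subset Y^\circ$ transverse to the loop, with intersection number $\Gamma\cdot\lambda\ne0$. The loop runs along the two lifts in opposite directions, so the crossings contribute according to their intersection signs. Hence
\[
\im\oint_\Gamma\alpha=\pm\frac{\Gamma\cdot\lambda}{2\pi}K_0(\ell/\epsilon)+O(e^{-(\ell+c)/\epsilon}).
\]
Thus $\sup_\Gamma|\alpha|\ge e^{-(\ell+o(1))/\epsilon}$. By \eqref{eq:treebound}, $|\alpha|\le e^{-(\ell-o(1))/\epsilon}$ on every compact subset of the connected surface $Y^\circ$. The three circles theorem, applied along chains of discs, gives a compact $Y_1\subset Y^\circ$ and $0<\gamma<1$ with
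\[
\sup_\Gamma|\alpha|\le C\bigl(\sup\nolimits_O|\alpha|\bigr)^\gamma\bigl(\sup\nolimits_{Y_1}|\alpha|\bigr)^{1-\gamma}.
\]
It follows that $\sup_O|\alpha|\ge e^{-(\ell+o(1))/\epsilon}$, and the same bound holds for $\partial f_\lambda$. Since $\|f_\lambda\|_{C^2(O)}\le e^{-(\ell-o(1))/\epsilon}$, interpolation proves \eqref{eq:goal}.
\end{proof}

\begin{example}\label{ex}
Let $B$ and $T^*$ be the square torus, and let
\[
Y=\{\wp(q)=M(\wp(z))\},
\]
where $M$ is a M\"obius transformation close to the identity that fixes none of the four branch values of $\wp$. This is a smooth double cover of $B$, obtained by smoothing the four nodes of $\{q=\pm z\}$. In coordinates centered at the $j$th node, it is given by $q^2=(z^2+t_j)\cdot(\text{unit})$, with $t_j$ small and the unit close to one. Choose $M$ so that $|t_1|$ is much smaller than the other $|t_j|$.

After rescaling, the quadratic differential $(m\,dz)^2$ near the $j$th node is close to a multiple of $(z^2+1)dz^2$. Its two zeros are joined by a unique local saddle connection, of mass $\ell_j\sim2\pi^2|t_j|$. The corresponding loop $\lambda_j$ is nonseparating in $Y$.

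An edge with $m\ne0$ needs a fixed positive mass to leave a fixed neighborhood of a node. Within that neighborhood, $2\pi\int_a\tilde q\,dz$ is an additive primitive of $m\,dz$, and it has modulus $|k|\ell_j$ on $k\lambda_j$. So reaching $k\lambda_j$, by one edge or by joining two, costs at least $|k|\ell_j$, with equality only along the saddle connection. In rank two, one of $a'$, $a''$ and $a'a''$ is always a loop. Hence $\ell=\ell_1$ and (S) holds.

As $M\to\Id$, we have $\ell\to0$, while $d(U)$ stays bounded below for fixed $U$ away from the nodes. By Theorem~\ref{thm:rate}(b), the best exponent on $U$ that holds uniformly in $\chi$ is then $\ell$, an arbitrarily small fraction of the distance to the branch locus.
\end{example}

\end{document}
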